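# Semi-Gorenstein-projective modules and two diagonal matrices

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ringel and Zhang found a 6-dimensional algebra with a module $M$ which is not torsionless, although both $M$ and $M^*$ are semi-Gorenstein-projective. This established the independence of the total reflexivity conditions. We give a short proof of their theorem in its full form. In suitable bases, the relevant differentials and their duals have the matrices $\operatorname{diag}(1,1,1-q^i)$ and $\operatorname{diag}(1,-q,1)$, and all the assertions are read off from the one entry which vanishes. The same argument yields a commutative example, answering questions of Jorgensen and Şega and of Ringel and Zhang.

*Key words and phrases.* Gorenstein-projective module, semi-Gorenstein-projective module, torsionless module, total reflexivity conditions.

## 1. Introduction.

**1.1. Notations and definitions.** Algebras and modules are finite-dimensional over a field $k$, and $\langle\dots\rangle$ denotes a $k$-linear span. For an $A$-module $M$, put $M^*=\operatorname{Hom}(M,A)$. One calls $M$ *torsionless* if the evaluation map $M\to M^{**}$ is injective (equivalently, if $M$ embeds into a projective module), *reflexive* if this map is bijective, and *semi-Gorenstein-projective* if $\operatorname{Ext}^i(M,A)=0$ for all $i\ge1$. The *Gorenstein-projective* modules are the images of the differentials in exact complexes of projective modules whose $A$-dual is exact.

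Fix $0\ne q\in k$. The algebra $\Lambda=\Lambda(q)$ of [RZ1] has generators $x,y,z$ and relations
$$x^2=y^2=z^2=yz=0,\qquad xy=-q\,yx,\qquad xz=zy=zx.$$
It is graded, and $\Lambda_2$ has the basis $yx,zx$. From $\Lambda_2\subseteq\Lambda_1x$ we get $\Lambda_3\subseteq\Lambda_2x\subseteq\Lambda_1x^2=0$. So $\Lambda$ is local, with basis $1,x,y,z,yx,zx$. For $\alpha\in k$, put
$$m_\alpha=x-\alpha y,\qquad U_\alpha=\langle m_\alpha,\,yx,\,zx\rangle .$$
Each $U_\alpha$ is a two-sided ideal. Let $M(\alpha)$ be the left module $\Lambda/U_\alpha$. The residue classes of $1,y,z$ form the basis $v,v',v''$ by which $M(\alpha)$ is defined in [RZ1].

**1.2.** Our purpose is a simple proof of the following result [RZ1, 1.6].

**Theorem** (Ringel–Zhang). *Assume that $q$ has infinite multiplicative order, and let $M=M(q)$.*

1. *$M$ and $M^*$ are semi-Gorenstein-projective.*
2. *$M$ is not torsionless, hence not Gorenstein-projective.*
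3. *For every $t\ge0$, the syzygies $\Omega^tM$ and $\Omega^t(M^*)$ are indecomposable of dimension $3$.*
4. *$M^{**}\simeq\Omega M(1)$, and this module is decomposable of dimension $3$.*

**Addendum.** *For arbitrary $q\neq 0$ and $\alpha\in k\setminus q^{\mathbb Z}$, the module $M(\alpha)$ is Gorenstein-projective. Over an infinite field, this gives infinitely many isomorphism classes of Gorenstein-projective modules of dimension $3$.*

**1.3. The total reflexivity conditions.** Avramov and Martsinkovsky [AM] asked whether any of the following conditions on a module $M$ is a consequence of the other two.

- (G1) $M$ is semi-Gorenstein-projective.
- (G2) $M^*$ is semi-Gorenstein-projective.
- (G3) $M$ is reflexive.

**Theorem** ([RZ1, 1.7]). *No two of these conditions imply the third.*

That neither (G1) nor (G2) is redundant was first shown by Jorgensen and Şega [JS2]. We obtain all three cases from one complex.

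**1.4. Commutative rings.** Ringel and Zhang ask in [RZ1, 9.1] whether (G3) is redundant over commutative rings. The proof of Theorem 1.2 suggests how to construct a counterexample, which we have not seen in the literature.

**Theorem.** *If $k$ has a non-zero element of infinite multiplicative order, then there is a commutative local $k$-algebra $R$ of dimension $12$, with radical cube zero, and an $R$-module which satisfies* (G1) *and* (G2) *but is not torsionless.*

**1.5. Earlier proofs.** The proof in [RZ1] determines the homomorphisms into $\Lambda$ from $M(q)$, from $\Lambda m_\alpha$ and from $m_\alpha\Lambda$, each time by solving equations for five unknown coefficients (6.2, 6.3 (5), 6.5 (9)). It then identifies the dual modules, obtains the vanishing of Ext through approximations and $\mho$-sequences, and finds $M^{**}$ by a further diagram. The sequel [RZ2] recovers the example within a classification of the 3-dimensional local modules.

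Here, one lemma replaces these steps. All the ideals $U_\alpha$ have the common complement $\langle1,y,z\rangle$, and on this complement multiplication by $m_\alpha$ is diagonal, from the left as well as from the right. No equations have to be solved, and no approximations are used.

The algebra, the modules and the elements $m_\alpha$ are taken from [RZ1]. The identity $m_{q\alpha}m_\alpha=0$ is used there too, and is familiar from the quantum exterior algebra, see [Sc] and [Sm]. Lemma 2.3 is a formal observation which appears, for minimal complexes, in [RZ3, 2.1]; we include its proof. Producing homology in two adjacent degrees by a single drop of rank is a device of Jorgensen and Şega [JS1].

**1.6. Outline of the paper.** Section 2 proves Theorem 1.2, and section 3 proves the Addendum and Theorem 1.3. These sections rely on no quoted results. Section 4 is a supplement containing the commutative example.

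## 2. Two diagonal matrices. Proof of Theorem 1.2.

**2.1.** Define $l_\alpha,r_\alpha\colon\Lambda\to\Lambda$ by $l_\alpha(\lambda)=m_\alpha\lambda$ and $r_\alpha(\lambda)=\lambda m_\alpha$. Under the identification $\Lambda^*=\Lambda$, $f\mapsto f(1)$, these two maps are $\Lambda$-dual to each other.

**Lemma.**

1. *For all $\alpha$, we have $\operatorname{Im}l_\alpha=U_\alpha$ and $\operatorname{Ker}l_\alpha=U_{\alpha/q}$.*
2. *For $\alpha\ne1$, we have $\operatorname{Im}r_\alpha=U_\alpha$ and $\operatorname{Ker}r_\alpha=U_{q\alpha}$.*
3. *We have $\operatorname{Im}r_1=\langle m_1,yx\rangle$ and $\operatorname{Ker}r_1=U_q\oplus\langle z\rangle$.*

Proof. We have $\Lambda_3=0$, and $m_{q\beta}m_\beta=-\beta(xy+qyx)=0$ for all $\beta$. Thus $l_\alpha$ vanishes on $U_{\alpha/q}$ and $r_\alpha$ vanishes on $U_{q\alpha}$. On the common complement $\langle1,y,z\rangle$, the relations give
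$$\begin{array}{c|ccc} &1&y&z\\ \hline l_\alpha& m_\alpha&-q\,yx&zx\\ r_\alpha& m_\alpha&yx&(1-\alpha)\,zx\end{array}$$
With respect to the basis $m_\alpha,yx,zx$ of $U_\alpha$, these are the matrices $\operatorname{diag}(1,-q,1)$ and $\operatorname{diag}(1,1,1-\alpha)$. $\square$

**2.2. The complex.** Let $q$ have infinite order. For $i\in\mathbb Z$, put $P_i=\Lambda$ and $d_i=r_{q^i}$. This gives a complex
$$P:\qquad\cdots\longrightarrow P_2\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }P_0\xrightarrow{\ d_0\ }P_{-1}\xrightarrow{\ d_{-1}\ }P_{-2}\longrightarrow\cdots$$
with $d_i^*=l_{q^i}$. As $q^i=1$ only for $i=0$, Lemma 2.1 shows:

- (a) *$P^*$ is exact,* since $\operatorname{Ker}d_{i+1}^*=U_{q^i}=\operatorname{Im}d_i^*$.
- (b) *$P$ is exact at $P_i$ for $i\ne0,-1$,* since then $\operatorname{Ker}d_i=U_{q^{i+1}}=\operatorname{Im}d_{i+1}$.
- (c) *$P$ is not exact at $P_0$,* since $z$ lies in $\operatorname{Ker}d_0$ but not in $\operatorname{Im}d_1=U_q$.

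**2.3. Lemma.** *Let $P$ be a complex of projective modules over an algebra $A$, with the properties* (a), (b), (c). *Let $M=\operatorname{Cok}d_1$. Then $M$ and $M^*$ are semi-Gorenstein-projective, and $M$ is not torsionless.*

Proof. By (a), we have $M^*=\operatorname{Ker}d_1^*=\operatorname{Im}d_0^*$. So (b) and (a) provide the projective resolutions
$$\cdots\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }P_0\to M\to0,\qquad \cdots\xrightarrow{\ d_{-2}^*\ }P_{-2}^*\xrightarrow{\ d_{-1}^*\ }P_{-1}^*\to M^*\to0. \tag{$*$}$$
Their duals have no cohomology in positive degrees: the first by (a), the second by (b). The equality $M^*=\operatorname{Im}d_0^*$ also says that every map $M\to A$, viewed as a map on $P_0$, factors through $d_0$. Hence it kills the submodule $\operatorname{Ker}d_0/\operatorname{Im}d_1$ of $M$, which is non-zero by (c). $\square$

**2.4. Proof of Theorem 1.2.** For the complex in 2.2, we have $\operatorname{Cok}d_1=\Lambda/U_q=M(q)$. Thus Lemma 2.3 gives (1) and (2).

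The resolutions $(*)$ are minimal, since every $m_\alpha$ lies in the radical. Therefore
$$\Omega^tM\simeq\operatorname{Cok}d_{t+1}={}_\Lambda\Lambda/U_{q^{t+1}},\qquad\Omega^t(M^*)\simeq\operatorname{Cok}d_{-t-1}^*=\Lambda_\Lambda/U_{q^{-t-1}}.$$
These modules have dimension 3. Being cyclic over a local algebra, they are indecomposable. This is (3).

Finally,
$$M^{**}\simeq(\operatorname{Cok}d_{-1}^*)^*=\operatorname{Ker}d_{-1}=U_1=\Omega M(1),$$
and $U_1$ is the direct sum of the left ideals $\operatorname{Im}r_1=\langle m_1,yx\rangle$ and $\langle zx\rangle$. This is (4). $\square$

## 3. Proof of the Addendum and of Theorem 1.3.

**3.1. Proof of the Addendum.** If $\alpha\notin q^{\mathbb Z}$, then $q^i\alpha\ne1$ for all $i\in\mathbb Z$. By Lemma 2.1, the maps $r_{q^i\alpha}$ form an exact complex with exact dual. So $M(\alpha)\simeq\operatorname{Im}r_{\alpha/q}$ is Gorenstein-projective. The modules $M(\alpha)$ are pairwise non-isomorphic, since their annihilators $U_\alpha$ are pairwise different.

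It remains to see that $k\setminus q^{\mathbb Z}$ is infinite if $k$ is, and here we argue as in [RZ1, 6.8]. This is clear if $q^{\mathbb Z}$ is finite. If $q^{\mathbb Z}$ is an infinite proper subgroup of $k^\times$, take another coset. The case that $k^\times=q^{\mathbb Z}$ is infinite cannot occur: it forces $-1=1$ and $1+q=q^n$ for some $n\in\mathbb Z$, so that $q$ is algebraic over $\mathbb F_2$ and has finite order. $\square$

**3.2. Proof of Theorem 1.3.** Let $P$ be a complex of projective $A$-modules with (a), (b), (c), for instance the one in 2.2 with $k=\mathbb Q$ and $q=2$. By Lemma 2.3, $\operatorname{Cok}d_1$ satisfies (G1) and (G2), but not (G3).

Now let $X=\operatorname{Cok}d_3$; over $\Lambda$, this is $M(q^3)$. As a second syzygy of $\operatorname{Cok}d_1$, it satisfies (G1). By (b), we have $X\simeq\operatorname{Ker}d_1$, so $X$ is torsionless. By (a), we have $X^*=\operatorname{Ker}d_3^*\simeq\operatorname{Cok}d_1^*$, hence $X^{**}\simeq\operatorname{Ker}d_1\simeq X$. The injective evaluation map of $X$ is therefore bijective, by dimension. The resolution $\cdots\to P_{-1}^*\to P_0^*\to P_1^*\to X^*\to0$ gives
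$$\operatorname{Ext}^1(X^*,A)=\operatorname{Ker}d_0/\operatorname{Im}d_1\ne0.$$
Thus $X$ satisfies (G1) and (G3), but not (G2). Consequently, the $A^{\mathrm{op}}$-module $X^*$ satisfies (G2) and (G3), but not (G1). $\square$

## 4. A commutative example. Proof of Theorem 1.4.

The third diagonal entries in 2.1 describe the action on the square-zero ideal $\langle z,zx\rangle$, and this ideal carries all the homology of $P$. We imitate this by adjoining a square-zero ideal to a commutative ring.

**4.1. The ring $B$.** Let $q$ have infinite order, and put
$$B=k[a,b,c,d]/(a^2,\ b^2,\ c^2,\ d^2,\ bc,\ ac+cd,\ q\,ab+bd),\qquad D_t=\begin{pmatrix}a&tb\\c&d\end{pmatrix}\quad(t\in k).$$
This ring is due to Gasharov and Peeva [GP]. We quote from [JS1, Section 2, in particular Lemma 2.2]: *$B$ is local of dimension $8$ with radical cube zero, and the matrices $d_i=D_{q^i}$ $(i\in\mathbb Z)$, acting on columns in $B^2$, form an exact complex $C$ with $d_id_{i+1}=0$ whose dual $C^*$ is exact.*

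**4.2. The module $W$.** Let $W$ have the basis $e,e',f,f'$, with
$$ae=f,\quad ae'=f',\quad be'=f,\quad ce=f,\quad de=f',\quad de'=f,$$
and with all other products of a variable and a basis element equal to zero. Any product of two variables acts as zero, so $W$ is a $B$-module. It combines two features which occur for separate modules in [JS1, Section 3]: an isolated drop of rank, and a difference in rank between $D_t$ and its transpose $D_t^{\mathsf T}$.

On $W^2$, both matrices vanish on $F=\langle f,f'\rangle^2$. On a complement of $F$, they act as follows:
$$\begin{array}{c|cccc} &(e,0)&(e',0)&(0,e)&(0,e')\\ \hline D_t&(f,f)&(f',0)&(0,f')&(tf,f)\\ D_t^{\mathsf T}&(f,0)&(f',tf)&(f,f')&(0,f)\end{array}$$
The second row is a basis of $F$ for all $t$, and the first row is one for $t\ne1$. In these cases, kernel and image are both equal to $F$. For $t=1$, the kernel of $D_t$ contains $(e,-e')\notin F$.

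**4.3. Proof of Theorem 1.4.** Let $R=B\oplus W$ be the trivial extension, in which the product of any two elements of $W$ is zero. It is commutative and local, of dimension 12, with radical cube zero. Let $P=C\otimes_BR$. As complexes of $B$-modules,
$$P=C\oplus(C\otimes_BW),\qquad\operatorname{Hom}_R(P,R)=C^*\oplus(C^*\otimes_BW).$$
The first summands are exact by 4.1. The second summands have the differentials $D_{q^i}$ and $D_{q^i}^{\mathsf T}$ on $W^2$, respectively. So 4.2 shows that $P$ has the properties (a), (b), (c), and Lemma 2.3 applies to $M=\operatorname{Cok}(D_q\colon R^2\to R^2)$. $\square$

**4.4. Remark.** By 3.2, the three conditions (G1), (G2), (G3) are independent over the single commutative ring $R$. Moreover, the transpose $\operatorname{Tr}M=\operatorname{Cok}d_1^*$ satisfies $\operatorname{Ext}^i(\operatorname{Tr}M,R)=H_{1-i}(P)=0$ for $i\ge3$. Hence only finitely many of the groups $\operatorname{Ext}^i(M,R)$ and $\operatorname{Ext}^i(\operatorname{Tr}M,R)$ with $i\ge1$ are non-zero, although $M$ is not Gorenstein-projective. This gives a negative answer to the question at the end of Section 2 of [JS2].
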